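# Rigidity of homological area widths and an unweighted Crofton formula on $RP^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Martins characterized the surface Zoll metrics on $RP^3$ by the equality of four widths defined with embedded projective planes. We extend this characterization to all dimensions and to widths defined with arbitrary mod 2 cycles. It holds on every closed manifold under a condition on the Jacobi fields of the area minimizers, and lens spaces show that this condition cannot be omitted. The condition is automatic for projective planes in dimension three. It also holds on an open set of metrics on $RP^n$ containing all metrics with minimal hyperplanes. On this set we prove a sharp inequality between the top width and the volume, with equality only for constant curvature. We also remove the weight from Wang's integral formula in two cases, and show that this is not always possible when $n\ge4$.

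## 1. Introduction

The three Lusternik–Schnirelmann lengths of a Riemannian two-sphere coincide exactly when the metric is Zoll [MS]. Ambrozio, Marques and Neves [AMN2] found the counterpart for minimal two-spheres in $S^3$. On $RP^3$, sweepouts by embedded projective planes define four widths $\sigma_0\le\dots\le\sigma_3$. Wang [W1] and, independently, Martins [Ma] proved that these are equal if and only if the metric is surface Zoll. Both results are confined to dimension three and to surfaces of one topological type. Martins suggests in [Ma] that Zoll manifolds should also be rigid cases of Almgren–Pitts theory.

This paper treats all dimensions and places no restriction on the competitors. Let $(M,g)$ be closed and connected, of dimension $n\ge3$, and let $0\ne\alpha\in H_{n-1}(M;\mathbb Z_2)$. The *homological area widths* are
$$\omega_k=\inf_{\Phi}\ \sup_{x}\ \operatorname{Area}(\Phi(x)),\qquad k\ge0, \tag{1.1}$$
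where $\Phi$ ranges over the $k$-sweepouts by mod 2 cycles in $\alpha$ (see §2.1 and [W2]). Thus $\omega_0$ is the least area in $\alpha$. We call the cycles attaining it *minimizers*.

A *Zoll family* is a smooth family of closed embedded minimal hypersurfaces in which each tangent hyperplane of $M$ is tangent to exactly one member (§2.2). We call a smooth minimal hypersurface *nodally regular* if no nonzero Jacobi field vanishes at a point together with its first derivatives.

**Theorem 1.1.** *Suppose that the minimizers in $\alpha$ are smooth, which is always true for $n\le7$. Then $\omega_0<\omega_{n+1}$. If $\omega_0=\omega_n$, every tangent hyperplane of $M$ is tangent to a minimizer.*

*If, in addition, the minimizers are nodally regular, then*
$$\omega_0=\omega_1=\dots=\omega_n$$
*if and only if $g$ has a Zoll family consisting of minimizers. In that case $M$ is diffeomorphic to $RP^n$.*

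**Remark 1.2.** We prove this for general classes of competitors (Theorem 3.1). Stable projective planes in three-manifolds are nodally regular, so the theorem of Wang and Martins is recovered by taking the embedded projective planes in $RP^3$. Nodal regularity cannot be dropped: the round lens spaces $L(2m,1)$, with $m\ge3$ odd, have $\omega_0=\omega_3$ and carry no Zoll family (Proposition 3.2).

On $RP^n$ the hypotheses can be verified. Let $\bar g$ be the round metric, $\bar V$ its volume, and $\bar W$ the round area of a hyperplane. Let $\mathcal K$ be the set of metrics for which all linear hyperplanes are minimal. This noncompact family is classified in [AMN1, A] and includes the Berger metrics.

**Theorem 1.3.** *For every $n\ge3$ there is a $C^\infty$-open set $\mathcal U\supset\mathcal K$ of metrics on $RP^n$ such that, for every $g\in\mathcal U$:*

1. *$\omega_0=\dots=\omega_n$ if and only if $g$ has a Zoll family consisting of minimizers;*
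2. *we have*
$$\Big(\frac{\omega_n}{\bar W}\Big)^{n}\ \ge\ \Big(\frac{\operatorname{Vol}(RP^n,g)}{\bar V}\Big)^{n-1}, \tag{1.2}$$
*with equality if and only if $g$ has constant sectional curvature.*

Part (2) does not assume that $g$ is Zoll. It shows that one width and the volume determine the round metric within $\mathcal U$. For small deformation parameter, the Zoll metrics of Ambrozio and Guajardo [AG] lie in $\mathcal U$ and their families consist of minimizers (Remark 4.3).

Wang [W1, Theorem 1.2(ii)] also proved a Crofton-type formula for a Zoll family $\{\Sigma_a\}_{a\in A}$ of area $W$ in $RP^3$, involving a weight $J(a,p)$. The unweighted version asks for a probability measure $\mu$ on $A$ with
$$\int_A\int_{\Sigma_a}f\,dA_g\,d\mu(a)=\frac{W}{\operatorname{Vol}(RP^n,g)}\int_{RP^n}f\,dV_g\qquad\text{for all } f\in C^0(RP^n). \tag{1.3}$$
We say that $g$ is *conformally maximal* if it maximizes $\omega_0^n/\operatorname{Vol}^{n-1}$ in its conformal class. For homogeneous metrics on $RP^3$, Ambrozio and Montezuma [AM] proved (1.3) and the corresponding maximality among projective planes. See [A, §5.2] for a related existence problem.

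**Theorem 1.4.**

1. *For $g$ sufficiently close to $\bar g$, we have $\omega_0=\omega_n$ if and only if $g$ is conformally maximal. In that case the Zoll family of minimizers satisfies (1.3).*
2. *If $n=3$, every $g\in\mathcal K$ is conformally maximal and its hyperplanes satisfy (1.3).*
3. *For every $n\ge4$, some $g\in\mathcal K$ is not conformally maximal and admits no measure satisfying (1.3) on its hyperplanes.*

For surface Zoll metrics, [W1] gives $8\varsigma^2\operatorname{Vol}^2\le\pi W^3$, where $\varsigma\in(0,1]$ depends on the weight. On $\mathcal U$ we can discard both $\varsigma$ and the Zoll assumption.

**Corollary 1.5.** *If $n=3$ and $g\in\mathcal U$, then $8\operatorname{Vol}(RP^3,g)^2\le\pi\,\sigma_3^3$, with equality if and only if $g$ has constant sectional curvature.*

Two related results should be mentioned. Nguyen [N] uses a min-max gap in an integral homology class to detect foliations by minimizers. Marques, Neves and Sun [MNS] prove local rigidity of flat tori from the volume spectra of all finite covers.

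We do not know whether nodal regularity can be omitted on $RP^n$ itself, or whether (1.2) holds for every Zoll metric. For $n\ge4$ we also do not know whether every Zoll family in $RP^n$ consists of minimizers.

## 2. Preliminaries

Cohomology is Čech cohomology with $\mathbb Z_2$ coefficients. For sets of finite perimeter and the regularity of minimizers and almost minimizers, see [Mg].

### 2.1. Homological area widths

The Poincaré dual of $\alpha$ determines a connected double cover $\tilde M\to M$ with deck transformation $\tau$. A *half* is a set $E\subset\tilde M$ of finite perimeter with $\tau E=E^c$ up to a null set. Its reduced boundary projects to a cycle $\Sigma_E$ in $\alpha$. Each cycle of finite mass in $\alpha$ comes from exactly two halves, $E$ and $E^c$.

Hence the space $\tilde{\mathcal Z}$ of halves, with the $L^1$ topology, doubly covers the space $\mathcal Z$ of cycles in $\alpha$, with the flat topology. Let $\lambda\in H^1(\mathcal Z)$ be the class of this cover. For $X\subset\mathcal Z$, write $\tilde X$ for its preimage. Subsets of $\mathcal Z$ with bounded area are precompact.

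A *$k$-sweepout* is a continuous map $\Phi$ from a finite simplicial complex to $\mathcal Z$ with $\Phi^*\lambda^k\ne0$. Our upper bounds for widths come from smooth families, so requiring stronger continuity would not affect the results.

A map is *odd* if it intertwines $E\mapsto E^c$ with multiplication by $-1$. An odd continuous map $S^k\to\tilde{\mathcal Z}$ descends to a $k$-sweepout. We also use the Borsuk–Ulam principle:

> **(BU)** If $X\subset\mathcal Z$ is compact and $\lambda^k|_X\ne0$, then every odd continuous map $\tilde X\to\mathbb R^k$ has a zero.

### 2.2. Jacobi fields and Zoll families

Let $\{\Sigma_a\}_{a\in A}$ be a smooth family of closed embedded hypersurfaces, where $A$ is a closed connected $n$-manifold. Put
$$\mathcal I=\{(a,p):p\in\Sigma_a\},\qquad \mathcal T:\mathcal I\to G_{n-1}(M),\quad \mathcal T(a,p)=T_p\Sigma_a .$$
The family is *Zoll* if its members are connected and minimal and $\mathcal T$ is a diffeomorphism. By [Ma, Theorem A], $M$ is then diffeomorphic to $S^n$ or $RP^n$.

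If nearby members are written locally as graphs of functions $u_a$, then $\mathcal T$ becomes $(a,y)\mapsto(y,u_a(y),du_a(y))$. Therefore, with $\dot u$ the normal variation in the direction $\dot a\in T_aA$,
$$d\mathcal T_{(a,p)}\text{ is invertible}\iff \dot a\mapsto(\dot u(p),\nabla\dot u(p))\text{ is invertible}. \tag{2.1}$$

The next lemma is essentially [W1, Proposition 2.1] combined with Cheng's work [Ch].

**Lemma 2.1.** *A stable embedded minimal projective plane in a three-manifold is nodally regular.*

*Proof.* In the two-sided case, a nonzero Jacobi field has no zeros. In the one-sided case, it is an antipodally odd function $u$ on $S^2$.

Let $\Omega$ be a component of $\{u>0\}$. The function equal to $u$ on $\Omega\cup(-\Omega)$ and to $0$ elsewhere is odd and has zero second variation. By stability it is a Jacobi field, and by unique continuation it equals $u$. Thus $\{u>0\}$ and $\{u<0\}$ are connected.

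At a zero with $\nabla u=0$, the sign of $u$ would alternate on at least four sectors [Ch]. The Jordan curve theorem excludes this. ∎

### 2.3. Metrics with minimal hyperplanes

We represent points of $RP^n$ by unit vectors. The symbols $dx$, $dv$, $dy$, $d\ell$ denote invariant probability measures on projective spaces, on unit spheres, and on the space of projective lines $\ell$.

By [AMN1] (see [A, §2]), the metrics in $\mathcal K$ are exactly the following. Take a quadratic form $K$ on $\Lambda^2\mathbb R^{n+1}$ that is positive on nonzero decomposable vectors, and set
$$k_x(y,y)=K(x\wedge y)\quad(y\perp x),\qquad g=(\det k)^{-2/(n-1)}\,k .$$
Determinants are taken with respect to $\bar g$. On a hypersurface with round unit normal $\nu$, a direct computation gives
$$dV_g=(\det k)^{-\frac{n+1}{2(n-1)}}\,dV_{\bar g},\qquad dA_g=(\det k)^{-1/2}\,|\nu|_{k^{-1}}\,dA_{\bar g}. \tag{2.2}$$

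Write $K(\ell)$ for the value of $K$ on a unit bivector spanning $\ell$, and put $\kappa=\int_{S^{n-1}}|y_1|\,dy$. Integrating $e^{-k(y,y)}$ and $|\langle\nu,y\rangle|e^{-k(y,y)}$ over $\mathbb R^n$ in polar coordinates gives
$$\int k(y,y)^{-\frac n2}dy=(\det k)^{-\frac12},\qquad \int|\langle\nu,y\rangle|\,k(y,y)^{-\frac{n+1}2}dy=\kappa\,(\det k)^{-\frac12}|\nu|_{k^{-1}}. \tag{2.3}$$

The link between minimal hyperplanes and Crofton formulas over lines is known in general [AB, Theorem 5.6]. We need the explicit positive density.

**Lemma 2.2.** *For $g\in\mathcal K$ and every $(n-1)$-rectifiable set $S$,*
$$\operatorname{Area}_g(S)=\bar W\int\#(S\cap\ell)\,K(\ell)^{-\frac{n+1}2}\,d\ell . \tag{2.4}$$
*The minimizers of $g$ are exactly the hyperplanes, and they are nodally regular. In particular,*
$$\omega_0=\omega_n=W:=\bar W\int K(\ell)^{-\frac{n+1}2}d\ell .$$

*Proof.* The round Crofton formula, in its local form, reads
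$$\bar W\int\sum_{x\in S\cap\ell}F(\ell)\,d\ell=\frac1\kappa\int_S\int F(x\wedge y)\,|\langle\nu,y\rangle|\,dy\,dA_{\bar g}(x).$$
Taking $F=K^{-(n+1)/2}$ and using (2.2) and (2.3) gives (2.4).

Every $\Sigma\in\mathcal Z$ meets almost every line, and a hyperplane meets almost every line once. So, with $c=\min K^{-(n+1)/2}>0$,
$$\operatorname{Area}_g(\Sigma)-W\ \ge\ c\,\big(\operatorname{Area}_{\bar g}(\Sigma)-\bar W\big)\ \ge\ 0, \tag{2.5}$$
and both sides vanish on hyperplanes. Thus hyperplanes are minimizers, and every minimizer is also a round minimizer. A round minimizer lifts to a stationary varifold in $S^n$ whose cone has density one at the origin. By monotonicity, this cone is a hyperplane.

By (2.5), the second variation for $g$ at a hyperplane dominates $c$ times the round one, as forms on sections of $TM/T\Sigma$. Every Jacobi field for $g$ is therefore a round Jacobi field, that is, a linear function on the equator. Its zeros are nondegenerate unless it vanishes identically. Finally, the hyperplanes form an $n$-sweepout. ∎

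Applied to Berger metrics, the lemma also gives the hypersurface case of Wheeler's conjecture on their homological systoles [Wh].

## 3. Rigidity for the homological area widths

For a nonempty class $\mathcal C\subset\mathcal Z$, define $\omega_k(\mathcal C)$ by (1.1) using sweepouts with values in $\mathcal C$. Let $Z$ be the set of flat limits of sequences in $\mathcal C$ whose areas tend to $\omega_0(\mathcal C)$. We assume:

> **(H)** $Z\subset\mathcal C$ consists of smooth embedded stable minimal hypersurfaces of area $\omega_0(\mathcal C)$, and flat convergence within $Z$ implies smooth convergence.

For $\mathcal C=\mathcal Z$, the De Giorgi–Allard theorem gives (H) whenever the minimizers are smooth. For the class of embedded projective planes in $RP^3$, (H) follows from [BBEN] and [AMN2, §7].

**Theorem 3.1.** *Assume (H). Then $\omega_0(\mathcal C)<\omega_{n+1}(\mathcal C)$. If $\omega_0(\mathcal C)=\omega_n(\mathcal C)$, every tangent hyperplane is tangent to a member of $Z$. If the members of $Z$ are nodally regular, then $\omega_0(\mathcal C)=\omega_n(\mathcal C)$ if and only if $Z$ contains a Zoll family.*

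*Proof.* Let $Z_\varepsilon$ be the closure of $\{\Sigma\in\mathcal C:\operatorname{Area}(\Sigma)\le\omega_0(\mathcal C)+\varepsilon\}$. These compact sets decrease to $Z$ as $\varepsilon\to0$. If $\omega_k(\mathcal C)=\omega_0(\mathcal C)$, each $Z_\varepsilon$ contains a $k$-sweepout. Continuity of Čech cohomology then gives
$$\omega_k(\mathcal C)=\omega_0(\mathcal C)\ \Longrightarrow\ \lambda^k|_Z\ne0 . \tag{3.1}$$

**Part I.** *The first two assertions and the "if" direction.*

For $E\in\tilde Z$, let $s_E$ be the signed distance to $\partial E$, positive in $E$. By (H) and compactness, there is $\delta>0$ such that each $s_E$ is smooth on $\{|s_E|<\delta\}$ and its gradient there depends continuously on $E$. Fix an even cutoff $\chi$, supported in $(-\delta,\delta)$ and equal to $1$ near $0$. For $p\in\tilde M$ define
$$j_p(E)=\big(s_E(p),\ \chi(s_E(p))\,\nabla s_E(p)\big)\in\mathbb R\oplus T_p\tilde M .$$
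This map is odd, continuous and nowhere zero. By (BU), $\lambda^{n+1}|_Z=0$, and (3.1) gives the strict inequality.

Suppose $\lambda^n|_Z\ne0$, and let $\nu\in T_p\tilde M$ be a unit vector. Apply (BU) to the projection of $j_p$ orthogonal to $(0,\nu)$. We obtain $E\in\tilde Z$ with $p\in\partial E$ and normal $\pm\nu$ at $p$. This proves the second assertion.

Now let $A\subset Z$ be a Zoll family. The map $j_p$ induces a map $A\to RP^n$ that pulls the generator of $H^1$ back to $\lambda$. The point $[(0,\nu)]$ has exactly one preimage. There the derivative of $j_p$ is $\dot a\mapsto-(\dot u(p),\nabla\dot u(p))$, so the preimage is regular by (2.1). The mod 2 degree is thus $1$. Hence $A$ is an $n$-sweepout, and $\omega_n(\mathcal C)=\omega_0(\mathcal C)$.

**Part II.** *The "only if" direction.*

By (3.1), continuity of Čech cohomology and Zorn's lemma, there is a compact set $A\subset Z$ that is minimal subject to $\lambda^n|_A\neq0$. By minimality, $A$ is connected.

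**Step 1.** *$A$ is a closed smooth $n$-manifold, and $T_\Sigma A$ is the space of Jacobi fields of $\Sigma$.*

The argument is a shortened form of the Mayer–Vietoris argument in [AMN2, §6]. Fix $\Sigma\in A$. Nodal regularity bounds its nullity $d$ by $n$. By [Whi, Theorem 1.3], all minimal hypersurfaces near $\Sigma$ lie in a smoothly embedded $d$-dimensional disk of normal graphs, tangent at $\Sigma$ to the Jacobi fields.

Regard $\mathbb R^d$ as a subspace of $\mathbb R^n$. A neighborhood of $\Sigma$ in $A$ is then identified with a relatively closed subset $C$ of an open ball $B\subset\mathbb R^n$, with $\Sigma$ at the center $0$.

Suppose $0$ is not an interior point of $C$. Choose a closed ball $D\subset B$ centered at $0$ with $\partial D\not\subset C$, and set
$$A_1=C\cap D,\qquad A_2=A\setminus(C\cap\operatorname{int}D).$$
The set $A_1\cap A_2$ is a proper compact subset of an $(n-1)$-sphere, and $A_1$ is a compact subset of $\mathbb R^n$. Alexander duality gives $H^{n-1}(A_1\cap A_2)=0$ and $H^n(A_1)=0$. By Mayer–Vietoris, $H^n(A)\to H^n(A_2)$ is injective. This contradicts the minimality of $A$.

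So $d=n$, and $A$ agrees near $\Sigma$ with the disk above. By elliptic regularity, these disks make $A$ a smooth family.

**Step 2.** *For $E\in\tilde A$, the boundary $\partial E$ is a sphere.*

The hypersurface $\Sigma_E$ is connected. Otherwise a nonzero Jacobi field on one component, extended by zero, would violate nodal regularity. A connected, stable, two-sided hypersurface has nullity at most one, so $\Sigma_E$ is one-sided. Hence $\partial E$ is connected.

Write a basis of Jacobi fields as a map $U=(u_1,\dots,u_n):\partial E\to\mathbb R^n$. Nodal regularity says that $U,\partial_1U,\dots,\partial_{n-1}U$ are linearly independent at every point. So $U/|U|:\partial E\to S^{n-1}$ is a covering map. It is a diffeomorphism because $n\ge3$.

**Step 3.** *$\tilde M$ is simply connected.*

We reverse a hypersurface by an isotopy, an idea also used in [Ma, La]. By Step 2 and van Kampen's theorem,
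$$\pi_1(\tilde M)=\pi_1(\overline E)*\pi_1(\overline{E^c}).$$
Since $\lambda|_A\ne0$, the cover $\tilde A$ is connected. A path in $\tilde A$ from $E$ to $E^c$ extends to an ambient isotopy. The two free factors are therefore conjugate, which forces both to be trivial.

**Step 4.** *$A$ is a Zoll family.*

The closed manifold $\{(E,p):E\in\tilde A,\ p\in\partial E\}$ is connected. Send $(E,p)$ to the inner unit normal of $E$ at $p$. By (2.1), Step 1 and nodal regularity, this is a local diffeomorphism to the unit tangent bundle of $\tilde M$. That bundle is simply connected by Step 3, since $n\ge3$. So the map is a diffeomorphism. Dividing by $\tau$ and by reversal of the normal shows that $\mathcal T$ is a diffeomorphism. ∎

Theorem 1.1 is the case $\mathcal C=\mathcal Z$. Its last assertion follows from [Ma, Theorem A], because $\alpha\ne0$ excludes the sphere.

For embedded projective planes in $RP^3$, Lemma 2.1 supplies nodal regularity. By the Gálvez–Mira theorem [GM], a Zoll family there contains every minimal projective plane, so it consists of least-area ones. This recovers the Wang–Martins characterization, with $C^\infty$ families.

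*Proof of Theorem 1.3(1).* By Theorem 1.1, it suffices to show that the minimizers are smooth and nodally regular for all metrics near a given $g\in\mathcal K$.

Let $g_i\to g$ smoothly, and let $\Sigma_i$ be a minimizer for $g_i$. A subsequence converges to a minimizer for $g$, which is a hyperplane by Lemma 2.2. By the De Giorgi–Allard theorem and Schauder estimates, $\Sigma_i$ is eventually smooth and the convergence is smooth.

Suppose each $\Sigma_i$ had a Jacobi field of unit $L^2$ norm with a degenerate zero. A subsequence of these fields would converge to such a field on the hyperplane, contrary to Lemma 2.2. ∎

**Proposition 3.2.** *For odd $m\ge3$, the round lens space $M=L(2m,1)$ satisfies $\omega_0=\omega_3$ and has no Zoll family.*

*Proof.* Write $M=\Gamma\backslash S^3$, where $\Gamma=\langle e^{\pi i/m}\rangle$ acts on the unit quaternions from the left. Since $m$ is odd, $\Gamma=\Gamma_0\times\{\pm1\}$ with $\Gamma_0=\langle e^{2\pi i/m}\rangle$. Thus $\tilde M=\Gamma_0\backslash S^3$, and $\tau$ is multiplication by $-1$.

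Let $E$ be a minimizing half. Right multiplication by $q\in S^3$ is an isometry commuting with $\tau$, so $Eq$ is again a minimizing half. Moreover $E(-q)=\tau(Eq)=(Eq)^c$. Hence $q\mapsto Eq$ is odd and defines a $3$-sweepout by minimizers.

Since $M$ is neither $S^3$ nor $RP^3$, it has no Zoll family by [Ma, Theorem A]. ∎

## 4. The volume inequality and the unweighted Crofton formula

From now on $M=RP^n$ and $V=\operatorname{Vol}(M,g)$.

### 4.1. The inequality for metrics with minimal hyperplanes

For a positive continuous function $f$ on $RP^n$, let $Xf(\ell)$ be its round average over $\ell$. The Busemann–Straus–Grinberg inequality [BS, Gr] states that
$$\int(Xf)^{n+1}d\ell\le\Big(\int f^{\frac{n+1}2}dx\Big)^2 . \tag{4.1}$$
Equality holds if and only if $1/f$ is the restriction of a positive definite quadratic form. This is the case of two-dimensional sections of the star body with radial function $f^{1/2}$; see [Ga] for nonconvex bodies and the equality case.

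The next argument resembles Croke's proof of his isoperimetric inequality [Cr], with projective lines in place of geodesics.

**Proposition 4.1.** *Every $g\in\mathcal K$ satisfies $(\omega_0/\bar W)^n\ge(V/\bar V)^{n-1}$. Equality holds only if $g$ is a constant multiple of the pullback of $\bar g$ by a projective transformation.*

*Proof.* Put $f=(\det k)^{-1/(n-1)}$. By (2.2) and the first identity in (2.3),
$$\frac V{\bar V}=\int f^{\frac{n+1}2}dx=\int f\,(\det k)^{-\frac12}dx=\int K(\ell)^{-\frac n2}\,Xf(\ell)\,d\ell .$$
Hölder's inequality, Lemma 2.2 and (4.1) give
$$\frac V{\bar V}\le\Big(\frac{\omega_0}{\bar W}\Big)^{\frac n{n+1}}\Big(\frac V{\bar V}\Big)^{\frac2{n+1}},$$
which is the inequality.

If equality holds, then $f=1/q$ for a positive definite form $q$, and so $Xf(\ell)=\det(q|_\ell)^{-1/2}$. Equality in Hölder's inequality makes $K(\ell)$ a constant multiple of $\det(q|_\ell)$. Thus, up to constants, $k_x(y,y)=q(x,x)q(y,y)-q(x,y)^2$ and $g=k/q(x,x)^2$. This is the round metric of the inner product $q$. ∎

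### 4.2. An equidistributed sweepout near the round metric

Here $g$ is close to $\bar g$ and need not be Zoll. For a half $E\subset S^n$ and $v\in S^n$, define
$$b(E)=\int_Ex\,dV_{\bar g},\qquad F_v(E)=\operatorname{Area}_g(\Sigma_E)+|\pi_v\,b(E)|^2,$$
where $\pi_v$ is the orthogonal projection onto $v^\perp$.

**Lemma 4.2.** *If $g$ is close enough to $\bar g$, then for every $v$ exactly one cycle $\Sigma_v$ minimizes $F_v$. The family $\{\Sigma_v\}_{v\in RP^n}$ is smooth and tends smoothly to the family of hyperplanes as $g\to\bar g$. It contains every minimizer of area, and*
$$\omega_0=\min_v\operatorname{Area}_g(\Sigma_v),\qquad\omega_n=\max_v\operatorname{Area}_g(\Sigma_v).$$

*Proof.* For $\bar g$, Lemma 2.2 shows that the only minimizers of $F_v$ are the two hemispheres bounded by $v^\perp$. On graphs $\langle x,v\rangle=u(y)$ of odd functions $u$ over this equator, the quadratic part of $F_v$ is
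$$\frac14\int\big(|\nabla u|^2-(n-1)u^2\big)\,dA_{\bar g}+\Big|\int u\,y\,dA_{\bar g}\Big|^2 .$$
This form is positive definite. The linearized Euler–Lagrange operator is therefore invertible from odd $C^{2,\beta}$ functions to odd $C^{0,\beta}$ functions.

For $g$ near $\bar g$, the implicit function theorem gives a unique small critical point $u_v$. By elliptic regularity, $u_v$ is smooth in $(y,v)$ and tends to zero with all derivatives as $g\to\bar g$. Uniqueness gives $u_{-v}=-u_v$.

Minimizers of $F_v$ exist by compactness. The penalty term is Lipschitz in $L^1$, so they are almost minimizers of perimeter with uniform constants. As $g\to\bar g$, they approach the two hemispheres in $L^1$, uniformly in $v$. The regularity theory for almost minimizers improves this to $C^{1,\beta}$ convergence. The Euler–Lagrange equation and Schauder estimates improve it to smooth convergence. Hence their boundary is the graph of $u_v$.

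A minimizer $E$ of area has $b(E)\in\mathbb Rv$ for some $v$, and then it minimizes $F_v$. This gives the formula for $\omega_0$.

By (BU), every $n$-sweepout contains a cycle with $\pi_vb=0$. Therefore $\operatorname{Area}_g(\Sigma_v)\le\min F_v\le\omega_n$. Conversely, the halves above the graphs of the $u_v$ form an odd family over $S^n$, hence an $n$-sweepout. ∎

**Remark 4.3.** For the family $\{\Sigma_v\}$, the map $\mathcal T$ is a diffeomorphism, because it is $C^1$-close to the round one. A minimal hypersurface $\Sigma_E$ that is $C^{2,\beta}$-close to a hyperplane is critical for $F_v$ with $v=b(E)/|b(E)|$, so it equals $\Sigma_v$. A Zoll family close to the linear one must therefore be the whole family $\{\Sigma_v\}$. Its area is constant, so it consists of minimizers. This applies to the families in [AG].

Choose an even cutoff $\chi$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Then $\Sigma_v$ is the zero set of
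$$\phi(x,v)=\langle x,v\rangle-\chi(\langle x,v\rangle)\,u_v\big(\pi_vx/|\pi_vx|\big).$$
This function is odd in each variable and tends smoothly to $\langle x,v\rangle$ as $g\to\bar g$. With $\delta$ the Dirac mass, define the adjoint operators
$$Rf(v)=\int_{\Sigma_v}f\,dA_g=\int f\,|d_x\phi|_g\,\delta(\phi)\,dV_g(x),\qquad R^*\psi(x)=\int\psi\,|d_x\phi|_g\,\delta(\phi)\,dv .$$
The following lemma uses the standard pseudodifferential treatment of Radon transforms. Compare [AMN1], where a right inverse of a perturbed Funk transform is constructed.

**Lemma 4.4.** *For $g$ near $\bar g$, the operators $R^*R$ and $RR^*$ are isomorphisms $H^n\to H^{2n-1}$ of Sobolev spaces on $RP^n$. Moreover, there is a probability measure $\mu$ with continuous positive density such that*
$$\int Rf\,d\mu=\rho\int f\,dV_g\quad\text{for all }f\in C^0,\qquad\text{where }\ \rho V=\int\operatorname{Area}_g(\Sigma_v)\,d\mu(v). \tag{4.2}$$

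*Proof.* The kernel of $R^*R$ at $(x,x')$ is the integral in $v$ of a smooth weight times $\delta(\phi(x,v))\,\delta(\phi(x',v))$. Away from the diagonal, the two zero sets are transverse. There the kernel is smooth and depends continuously on $g$.

Near the diagonal, use local coordinates and write $x'=x+r\theta$ with $|\theta|=1$. Then
$$\phi(x',v)-\phi(x,v)=r\,\phi_1(x,r,\theta,v),$$
with $\phi_1$ smooth up to $r=0$. For $\bar g$, zero is a regular value of $v\mapsto(\phi,\phi_1)$ for all small $r\ge0$. This persists for nearby $g$. The kernel therefore equals $r^{-1}h(x,r,\theta)$, where $h$ is smooth up to $r=0$ and depends continuously on $g$ in $C^\infty$.

Let $N(x,z)$, with $z=x'-x$, be a localized difference between this kernel and the round one. Then
$$|\partial_x^\beta\partial_z^\gamma N|\le\varepsilon_{\beta\gamma}\,|z|^{-1-|\gamma|},\qquad \varepsilon_{\beta\gamma}\to0\ \text{ as }g\to\bar g .$$
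Decompose $N$ into pieces $N_j$ supported in $|z|\sim2^{-j}$. For every $L$, their Fourier transforms in $z$ satisfy
$$|\partial_x^\beta\partial_\xi^\gamma\hat N_j|\le o(1)\,2^{-j(n-1+|\gamma|)}(1+2^{-j}|\xi|)^{-L}.$$
Summing in $j$ shows that $\hat N$ is a symbol of order $1-n$ whose seminorms tend to zero. So $R^*R$ converges to the round operator in the operator norm $H^n\to H^{2n-1}$.

By the Funk–Hecke formula, the round operator acts on spherical harmonics of degree $2j$ by a positive number comparable to $(1+j)^{1-n}$. It is thus an isomorphism, and so is $R^*R$ for $g$ near $\bar g$. Exchanging $x$ and $v$ gives the same conclusion for $RR^*$.

As $g\to\bar g$, the function $(R^*R)^{-1}1$ tends to a positive constant in $H^n\subset C^0$. Hence $\psi=R(R^*R)^{-1}1$ is continuous and positive, and $R^*\psi=1$. Let $\mu$ be the normalization of $\psi\,dv$. Duality gives (4.2) for some constant $\rho$, and taking $f=1$ identifies it. ∎

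We now count intersections of $n$ members of the family. The use of zonoids for such averages is known; see for example [AK].

**Proposition 4.5.** *Inequality (1.2) holds near $\bar g$, and equality implies that $g$ has constant sectional curvature.*

*Proof.* Let $\mu_x$ be the image of the measure $|d_x\phi|_g\,\delta(\phi(x,v))\,d\mu(v)$ under the map sending $v$ to the unit normal $\pm\nu$ of $\Sigma_v$ at $x$. By (4.2), $\mu_x$ has total mass $\rho$.

Apply the area formula to the projection from $\{(x,v_1,\dots,v_n):x\in\Sigma_{v_i}\text{ for all }i\}$ to $(RP^n)^n$. It gives
$$\int\#(\Sigma_{v_1}\cap\dots\cap\Sigma_{v_n})\,d\mu^{\otimes n}=\int_M\int|\det(\nu_1,\dots,\nu_n)|\,d\mu_x^{\otimes n}\,dV_g(x). \tag{4.3}$$
The left side is at least $1$, because the mod 2 intersection number of $n$ hyperplanes is $1$.

Let $Y_x\subset T_xM$ be the zonoid with support function $h_x(\xi)=\int|\langle\nu,\xi\rangle|\,d\mu_x(\nu)$. The inner integral on the right of (4.3) equals $2^{-n}n!\,\operatorname{vol}(Y_x)$ [S, §5.3]. The spherical mean of $h_x$ is $\kappa\rho$. By Urysohn's inequality [S], $\operatorname{vol}(Y_x)$ is at most the volume of the ball of radius $\kappa\rho$, with equality only if $Y_x$ is a ball. Since $\rho V\le\omega_n$ by Lemma 4.2, we obtain
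$$1\le D_n\,\rho^nV\le D_n\,\omega_n^n/V^{n-1}$$
for a dimensional constant $D_n$. For $\bar g$ every step is an equality, so $D_n=\bar V^{n-1}/\bar W^n$. This proves (1.2).

Suppose equality holds. Then almost every $n$-tuple meets in exactly one point. Also $h_x(\xi)=\kappa\rho|\xi|$ for almost every $x$, and hence for all $x$ by continuity. For a smooth embedded curve $\gamma$, the area formula now gives
$$\int\#(\gamma\cap\Sigma_v)\,d\mu(v)=\int_\gamma h_x(\gamma')\,ds=\kappa\rho\,\operatorname{Length}(\gamma).$$
A noncontractible loop meets every $\Sigma_v$, so the systole is at least $1/(\kappa\rho)$.

By Sard's and Fubini's theorems, for almost every $(v_1,\dots,v_{n-1})$ the intersection $\Sigma_{v_1}\cap\dots\cap\Sigma_{v_{n-1}}$ is transverse and has length exactly $1/(\kappa\rho)$. It has a noncontractible component. It is therefore a shortest noncontractible loop, hence a geodesic.

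Such tuples are dense, since $\mu$ has positive density. By continuity, wherever $n-1$ members meet transversally, their intersection has zero geodesic curvature.

Given $0\ne\xi\in T_x\Sigma_v$, Remark 4.3 provides $n-2$ further members through $x$ whose tangent spaces cut $T_x\Sigma_v$ down to $\mathbb R\xi$. So the second fundamental form of $\Sigma_v$ vanishes on $(\xi,\xi)$. Thus every tangent hyperplane is tangent to a totally geodesic hypersurface.

The Codazzi equation gives $\operatorname{Rm}(\xi_1,\xi_2,\xi_3,\nu)=0$ whenever $\xi_1,\xi_2,\xi_3\perp\nu$. Since $n\ge3$, the lemmas of Cartan and Schur show that the sectional curvature is constant. ∎

*Proof of Theorem 1.3(2).* A metric of constant curvature on $RP^n$ is isometric to a multiple of $\bar g$, so it gives equality in (1.2).

Around each multiple of a projective pullback of $\bar g$, use the corresponding copy of the neighborhood in Proposition 4.5. Every other $g\in\mathcal K$ satisfies the strict inequality in Proposition 4.1. This persists nearby, because $\omega_0$ and $V$ are continuous in the $C^0$ topology, and $\omega_n\ge\omega_0$.

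Let $\mathcal U$ be the union of these neighborhoods, each shrunk so that part (1) holds on it. ∎

*Proof of Corollary 1.5.* For $n=3$ we have $\bar W=2\pi$ and $\bar V=\pi^2$. Moreover $\sigma_3\ge\omega_3$, with equality when the curvature is constant. Now apply Theorem 1.3(2). ∎

### 4.3. The unweighted Crofton formula

We start with two observations.

**(a)** *If a family of minimizers satisfies (1.3), then $g$ is conformally maximal.* Indeed, let $g'=f^{2/(n-1)}g$ have volume $V'$. Then (1.3) and Hölder's inequality give
$$\omega_0(g')\le\frac WV\int f\,dV_g\le W\,(V'/V)^{(n-1)/n}.$$

**(b)** *If a continuous function $f$ has $\int f\,dV_g=0$ and positive integral over every minimizer, then $g$ is not conformally maximal.* By compactness of the set of minimizers, we may take $f$ smooth. The metrics $g_t=(1+tf)^{2/(n-1)}g$ have volume $V+O(t^2)$. As $t\to0$, their minimizers $\Sigma_t$ subconverge to minimizers for $g$, together with their area measures. So there is $c>0$ such that, for small $t>0$,
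$$\omega_0(g_t)\ge\omega_0(g)+t\int_{\Sigma_t}f\,dA_g\ge\omega_0(g)+ct .$$

*Proof of Theorem 1.4(1).* If $\omega_0=\omega_n$, then Lemma 4.2 and Remark 4.3 show that $\{\Sigma_v\}$ is the Zoll family of minimizers. Formula (4.2) is then (1.3), and (a) applies.

If $\omega_0<\omega_n$, put $a(v)=\operatorname{Area}_g(\Sigma_v)$. Since $\mu$ has positive density, $\rho V>\omega_0$. The continuous function
$$f=R^*(RR^*)^{-1}(\rho V-a)$$
satisfies $Rf=\rho V-a$. It has zero mean by (4.2), and its integral over each minimizer is $\rho V-\omega_0>0$. Now apply (b). ∎

*Proof of Theorem 1.4(2).* The Hodge star on $\Lambda^2\mathbb R^4$ preserves decomposable vectors. So $K^*(\omega)=K(*\omega)$ defines a second metric $g^*\in\mathcal K$. Let $k^*$ be its associated tensor and $W^*$ the area of its hyperplanes.

For orthonormal $x,v$, choose an orthonormal basis $e_1,e_2$ of $\{x,v\}^\perp$. Let $Q(x,v)$ be the determinant of the Gram matrix of $x\wedge e_1$ and $x\wedge e_2$ with respect to $K$. Up to sign, the Hodge star sends $v\wedge e_1$ to $x\wedge e_2$ and $v\wedge e_2$ to $x\wedge e_1$. Hence $Q^*(v,x)=Q(x,v)$.

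By (2.2), the densities relative to the round measures are as follows:

- $dV_g$ has density $1/\det k_x$, and $dA_g$ on $v^\perp$ has density $\sqrt{Q(x,v)}/\det k_x$;
- $dV_{g^*}$ has density $1/\det k^*_v$, and $dA_{g^*}$ on $x^\perp$ has density $\sqrt{Q(x,v)}/\det k^*_v$.

Fubini's theorem on $\{(x,v):x\perp v\}$ therefore gives
$$\int\Big(\int_{v^\perp}f\,dA_g\Big)dV_{g^*}(v)=\int f(x)\operatorname{Area}_{g^*}(x^\perp)\,dV_g(x)=W^*\int f\,dV_g .$$
So the normalized volume measure of $g^*$ satisfies (1.3), the constant being fixed by $f=1$. Conformal maximality follows from (a) and Lemma 2.2. ∎

*Proof of Theorem 1.4(3).* Let $n\ge4$ and write $x=(x',x'')\in\mathbb R^{n-1}\oplus\mathbb R^2$. For small $r>0$, let $g\in\mathcal K$ be defined by
$$K(\omega)=|\omega|^2-(1-r^2)\,\omega_{n,n+1}^2 .$$
Put $T_r=\{|x'|<r\}$. All constants below are independent of $r$.

Lines near $\{x'=0\}$ are graphs of linear maps $B:\mathbb R^2\to\mathbb R^{n-1}$. On such a line,
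$$K=1-\frac{1-r^2}{\det(I+B^TB)} .$$
This is comparable to $r^2+|B|^2$ when $|B|\le1$, and $K\ge\frac12$ on all remaining lines. Since $2(n-1)>n+1$, Lemma 2.2 gives $W\le C$.

The lines with $|B|<r$ lie in $T_r$ and meet every hyperplane $\Sigma$. So (2.4) gives
$$\operatorname{Area}_g(\Sigma\cap T_r)/W\ \ge\ c\,r^{2(n-1)-(n+1)}=c\,r^{n-3}.$$

On the other hand, $\det k_x=1-(1-r^2)|x''|^2$ lies in $[\,|x'|^2,1]$. By (2.2), we have $V\ge\bar V$ and
$$\operatorname{Vol}_g(T_{2r})/V\ \le\ C\int_0^{2r}t^{\,n-2-\frac{n+1}{n-1}}\,dt\ \le\ C\,r^{\frac n{n-1}(n-3)} .$$
For small $r$, this is smaller than $c\,r^{n-3}$.

Choose a smooth function $\eta$ with $\mathbf 1_{T_r}\le\eta\le\mathbf 1_{T_{2r}}$, and let $f$ be $\eta$ minus its mean over $(RP^n,g)$. Then $f$ has zero mean and positive integral over every hyperplane. This rules out (1.3). By (b) and Lemma 2.2, $g$ is not conformally maximal. ∎

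## References

[A] L. Ambrozio, *Spheres with minimal equators*, São Paulo J. Math. Sci. 20 (2026), Paper No. 25.

[AB] J. C. Álvarez Paiva, G. Berck, *What is wrong with the Hausdorff measure in Finsler spaces*, Adv. Math. 204 (2006).

[AG] L. Ambrozio, D. Guajardo, *Equivariant constructions of spheres with Zoll families of minimal spheres*, arXiv:2501.16032.

[AK] D. Akhiezer, B. Kazarnovskii, *Average number of zeros and mixed symplectic volume of Finsler sets*, Geom. Funct. Anal. 28 (2018).

[AM] L. Ambrozio, R. Montezuma, *On the two-systole of real projective spaces*, Rev. Mat. Iberoam. 36 (2020).

[AMN1] L. Ambrozio, F. C. Marques, A. Neves, *Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces*, J. Differential Geom. 130 (2025).

[AMN2] L. Ambrozio, F. C. Marques, A. Neves, *Rigidity theorems for the area widths of Riemannian manifolds*, arXiv:2408.14375.

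[BBEN] H. Bray, S. Brendle, M. Eichmair, A. Neves, *Area-minimizing projective planes in 3-manifolds*, Comm. Pure Appl. Math. 63 (2010).

[BS] H. Busemann, E. G. Straus, *Area and normality*, Pacific J. Math. 10 (1960).

[Ch] S. Y. Cheng, *Eigenfunctions and nodal sets*, Comment. Math. Helv. 51 (1976).

[Cr] C. Croke, *Some isoperimetric inequalities and eigenvalue estimates*, Ann. Sci. École Norm. Sup. 13 (1980).

[Ga] R. J. Gardner, *The dual Brunn–Minkowski theory for bounded Borel sets: dual affine quermassintegrals and inequalities*, Adv. Math. 216 (2007).

[GM] J. A. Gálvez, P. Mira, *Uniqueness of immersed spheres in three-manifolds*, J. Differential Geom. 116 (2020).

[Gr] E. Grinberg, *Isoperimetric inequalities and identities for k-dimensional cross-sections of convex bodies*, Math. Ann. 291 (1991).

[La] C. Lange, *Rigidity and deformations of Besse families of minimal hypersurfaces*, arXiv:2610.33261.

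[Ma] G. Martins, *Topological and spectral rigidity of hypersurface Zoll manifolds*, arXiv:2609.20689.

[Mg] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge Univ. Press, 2012.

[MNS] F. C. Marques, A. Neves, A. Sun, *Rigidity and non-rigidity of the stable norm on $T^n$*, arXiv:2608.15376.

[MS] M. Mazzucchelli, S. Suhr, *A characterization of Zoll Riemannian metrics on the 2-sphere*, Bull. Lond. Math. Soc. 50 (2018).

[N] H. Nguyen, *A min-max gap characterization of minimal foliations on the torus*, arXiv:2605.12428.

[S] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge Univ. Press, 2014.

[W1] T. Wang, *Rigidity of projective area widths and a weighted Crofton formula on $RP^3$*, arXiv:2609.28310.

[W2] T. Wang, *Multiplicity one for equivariant min-max theory in prescribed homology classes*, arXiv:2601.09884.

[Wh] G. Wheeler, *Minimal equators and homological systoles in Berger projective spaces*, arXiv:2607.24001.

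[Whi] B. White, *The space of minimal submanifolds for varying Riemannian metrics*, Indiana Univ. Math. J. 40 (1991).
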